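\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{\textbf{Lorentz invariant domain wall solutions with any number of oscillations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In flat space of any dimension we construct exact Lorentz invariant solutions of the asymmetrical double-quadratic model which leave the false vacuum and cross the barrier any prescribed number $n$ of times. They are produced by a point impulse. The oscillating configurations proposed earlier for this model do not solve the field equation, and a singularity on the light cone is unavoidable. We prove that each $n$ occurs on exactly one interval of impulse strengths. For large $n$ we find the position and length of that interval, the duration of the transition, and the fraction of impulses that lead to the true vacuum. The solutions are limits of finite energy ones.
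\end{abstract}

\section{Introduction}

A scalar field whose potential has two minima can occupy different vacua in different regions, separated by domain walls. When the minima have different depths the walls move. In Coleman's theory of vacuum decay \cite{coleman} the motion is Lorentz invariant and the field crosses the barrier once. With gravity there are also bounces that cross it several times, but Dunne and Wang \cite{dunne} observed that these do not survive in the flat limit.

Such questions can be treated analytically in the asymmetrical double-quadratic (ADQ) model of Theodorakis \cite{theo},
\begin{equation}
V(\phi)=\tfrac12\phi^{2}-|\phi|-\epsilon\phi+\tfrac12(\epsilon-1)^{2},\qquad 0<\epsilon<1 .
\end{equation}
The false vacuum is $\phi_-=\epsilon-1$, where $V=0$, and the true vacuum is $\phi_+=\epsilon+1$. With $N$ spatial dimensions, $\Box=\partial_t^2-\Delta$ and $H$ the step function, the field equation is
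\begin{equation}
(\Box+1)(\phi-\phi_-)=2H(\phi). \label{field}
\end{equation}
We understand it in the weak sense, and allow $H(0)$ to take any value in $[0,1]$. A wall is a surface on which $\phi$ changes sign.

De Souza Dutra and Correa \cite{dc} proposed that this model has oscillating solutions without gravity. They wrote down static configurations with many walls and a Lorentz invariant one with three, and argued that the oscillations delay the transition. We will see that those configurations violate the matching conditions. Our aim is to show that the phenomenon nevertheless exists, for every $N\geq1$ and every number of walls, and to determine its laws.

The closest constructions known to us are the shock waves that Arod\'z, Klimas and Tyranowski \cite{akt} found for the potential $|\phi|$ with $N=1$. These jump across the light cone. A quadratic term was added in \cite{klimas}, and the jump was traced to a point impulse in \cite{hks}. We take the impulse from these works. Their extension to $N=2,3$ \cite{ks} needs an external force on the whole light cone, whereas our solutions have no source after the initial instant. For $N=1$ our profile equation is the trapping equation that Jinno, Konstandin and Takimoto \cite{jkt} integrated numerically for bubble collisions.

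Counting the walls is a uniqueness problem for radial solutions with a given number of nodes. The theorems of Cort\'azar, Garc\'{\i}a-Huidobro and Yarur \cite{cgy}, Tang \cite{tang}, and Yang and Zhou \cite{yz} assume a force that is odd and continuous, and ours is neither. We follow their strategy of carrying sign conditions on a variation from one oscillation to the next, comparing points of equal height, but we need a different estimate.

Section 2 settles the regular case. Sections 3 and 4 construct the solutions and count their walls. Section 5 treats large $n$, and Section 6 deals with finite energy.

\section{Regular kinks, lumps and bubbles}

Consider first the four-region kink of \cite{dc}, with zeros $x_1<x_2<x_3$. Its slope at $x_1$ is $1-\epsilon$. The second piece is symmetric, so it reaches $x_2$ with slope $-(1-\epsilon)$. The third piece leaves $x_2$ with slope $-(1-\epsilon)\tanh[(x_3-x_2)/2]$. These two slopes differ for every finite $x_3$.

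Coleman's mechanical analogy shows that the obstruction is general. Let $f$ be a $C^1$ solution of
\begin{equation}
f''+\frac{d-1}{\rho}f'=V'(f),\qquad f'(0)=0,\qquad f(\infty)=\phi_\pm ,
\end{equation}
with $d\geq 1$. The quantity $\frac12f'^2-V(f)$ does not increase and tends to $-V(f(\infty))$. Hence $V(f)\leq V(f(\infty))$ at every critical point. If $f(\infty)=\phi_+$, this forces $f(0)=\phi_+$, and $f$ is constant. If $f(\infty)=\phi_-$, a critical point with $f\leq0$ must have $f=\phi_-$, and again $f$ is constant. So a nonconstant solution starts positive, has exactly one zero and tends to $\phi_-$.

With $d=N$ this covers static radial fields. On the line the same quantity is conserved, so there is no static kink. Applying the argument on both sides of an extremum leaves only the false vacuum lump with two zeros.

Now take a $C^1$ solution that depends only on $t^2-|x|^2$ and tends to a vacuum at spatial infinity. Outside the light cone it is $f(\rho)$, with $\rho=\sqrt{|x|^2-t^2}$ and $d=N+1$. Inside it is a function $F$ of $\chi=\sqrt{t^2-|x|^2}$, with
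\begin{equation}
F''+\frac N\chi F'+V'(F)=0 . \label{ode}
\end{equation}
Therefore $\frac12F'^2+V(F)\leq V(f(0))\leq0<V(0)$, and $F$ has no zero. Thus \emph{a regular Lorentz invariant solution has at most one wall}.

The solution with one wall is the expanding bubble $B$ of \cite{theo}. Put $p=(N-1)/2$. Its wall lies at a root $\rho_0$ of $(1+\epsilon)I_{p+1}/I_p=(1-\epsilon)K_{p+1}/K_p$. A root exists because the two sides are ordered oppositely at $0$ and at $\infty$. Inside the cone
\begin{equation}
B=\phi_+\left[1-\frac{\chi^{-p}J_p(\chi)}{\rho_0^{-p}I_p(\rho_0)}\right]\geq B(0)>0 . \label{bubble}
\end{equation}

\section{Oscillating Lorentz invariant solutions}

We now give the false vacuum an impulse at one point,
\begin{equation}
\phi(0,x)=\phi_-,\qquad \partial_t\phi(0,x)=A\,\delta(x).
\end{equation}
Let $G$ be the retarded Green function of $\Box+1$. It is invariant under orthochronous Lorentz transformations and vanishes outside the future cone. Inside the cone \cite{riesz}
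\[
G=\tfrac12(2\pi\chi)^{-p}J_{-p}(\chi).
\]
We take $A=-2(-1)^{\lfloor p\rfloor}(2\pi)^p a$ with $a>0$, so that $A=4\pi a$ for $N=3$. Then $AG=-ag$ inside the cone, where
\begin{equation}
g=\chi^{-p}J_p(\chi)\quad(N\text{ odd}),\qquad g=-\chi^{-p}Y_p(\chi)\quad(N\text{ even}).
\end{equation}
The function $g$ starts positive and decreases to a negative first minimum. We call its zeros $z_1<z_2<\dots$. One has $z_1>p$ \cite[Eq.~10.21.3]{dlmf}, and $z_1\geq\pi/2$ for $N=1,2$. Hence $z_1>\max(1,p)$.

The profile starts as $F=\phi_--ag$ and is continued by (\ref{ode}). Let $\chi_1<\chi_2<\dots$ be its zeros, so that $\chi_1>z_1$, and let $v_j=|F'(\chi_j)|$. On the arc following $\chi_j$ we write
\begin{equation}
F=(-1)^{j+1}(b_j+U_j),\qquad b_j=1-(-1)^j\epsilon ,
\end{equation}
with $U_0=ag$ on the initial arc. Each $U_j$ solves
\begin{equation}
U''+\frac N\chi U'+U=0 . \label{bessel}
\end{equation}
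Continuity of $F$ and $F'$ requires $U_j(\chi_j)=-b_j$ and $U_j'(\chi_j)=v_j$. This gives
\begin{align}
U_j(\chi)=\frac{\pi\chi_j^{p+1}}{2\chi^{p}}\Big\{&v_j\big[J_p(\chi_j)Y_p(\chi)-Y_p(\chi_j)J_p(\chi)\big]\notag\\
&-b_j\big[J_{p+1}(\chi_j)Y_p(\chi)-Y_{p+1}(\chi_j)J_p(\chi)\big]\Big\}. \label{arc}
\end{align}
The next wall $\chi_{j+1}$ is the first later root of $U_j=-b_j$, if there is one, and $v_{j+1}=-U_j'(\chi_{j+1})$. The recursion determines $F$ uniquely as long as its zeros are simple.

The field in the whole space-time is
\begin{equation}
\Phi_a=\phi_-+AG+\Psi , \label{Phi}
\end{equation}
where $\Psi=F-\phi_-+ag$ in the part $\chi\geq\chi_1$ of the future cone and $\Psi=0$ elsewhere. The function $\Psi$ is $C^1$ and piecewise smooth, so (\ref{ode}) gives
\[
(\Box+1)(\Phi_a-\phi_-)=A\,\delta(t)\delta(x)+2H(\Phi_a).
\]
For $N=1,2$ the field is locally integrable and is an ordinary weak solution for $t>0$. For $N\geq3$ the term $AG$ is a singular distribution on the cone, and $H(\Phi_a)$ is defined by its values off this null set. Section 6 shows that smoothing the impulse leads to exactly this prescription.

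To follow an arc, put $U=R\sin\theta$ and $U'=R\cos\theta$ in (\ref{bessel}). Then
\begin{equation}
(R^2)'=-\frac{2N}\chi U'^2,\qquad \theta'=1+\frac N{2\chi}\sin2\theta . \label{polar}
\end{equation}
For $j\geq1$ the function $U_j$ rises through zero to a maximum, then falls through zero to a minimum at a point $\sigma_j$. If $U_j(\sigma_j)<-b_j$, the field has another simple zero. If $U_j(\sigma_j)>-b_j$, then $R<b_j$ from there on, so the field stays in its well and tends to the vacuum there. Equality gives a double zero. The same alternative holds for $j=0$.

On a complete arc $R\geq b_j$, and $\theta$ covers $[0,\pi]$ while increasing by less than $2\pi$. Since $\theta'$ is bounded, the walls cannot accumulate. For $\chi_j\geq N$ we have $\frac12\leq\theta'\leq\frac32$, and (\ref{polar}) gives
\begin{equation}
\chi_{j+1}-\chi_j\leq4\pi,\qquad v_j^2-v_{j+1}^2=2N\int_{\chi_j}^{\chi_{j+1}}\frac{U_j'^2}{\chi}\,d\chi\geq\frac c{\chi_j}, \label{loss}
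\end{equation}
with $c>0$ depending only on $N$ and $\epsilon$. Infinitely many walls would make $\sum1/\chi_j$ diverge. So each $a$ gives finitely many.

Finally, dividing the recursion by $a$ only replaces $b_j$ by $b_j/a$. At $1/a=0$ the arcs are pieces of $\pm g$, whose zeros are simple. By the implicit function theorem, for fixed $j$ and large $a$ the first $j$ zeros exist and are simple. Moreover $\chi_j$ and $v_j/a$ are smooth functions of $1/a$ up to $1/a=0$, with
\begin{equation}
\chi_j\to z_j,\qquad v_j/a\to|g'(z_j)|\qquad(a\to\infty). \label{large}
\end{equation}

\section{Counting the walls}

In this section we prove the following statement.

\medskip\noindent
\emph{For every $N\geq1$ there are numbers $0=a_0<a_1<a_2<\dots$, tending to infinity, such that $\Phi_a$ has exactly $n$ walls for $a_n<a<a_{n+1}$. As $\chi\to\infty$ it tends to the true vacuum if $n$ is odd and to the false vacuum if $n$ is even. At $a=a_{n+1}$ the profile has $n$ simple zeros followed by a double one.}
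\medskip

For two solutions $U,w$ of (\ref{bessel}) define
\[
Q=Uw+U'w',\qquad W=\chi^N(wU'-w'U).
\]
The Wronskian $W$ is constant, $Q'=-2NU'w'/\chi$, and
\begin{equation}
R^2w=QU+\chi^{-N}WU',\qquad R^2w'=QU'-\chi^{-N}WU . \label{dec}
\end{equation}
Combining these with (\ref{polar}), we get
\begin{equation}
\left(\frac Q{R^2}\right)'=2NW\,\Gamma\,UU',\qquad \Gamma=\frac1{\chi^{N+1}R^4}. \label{key}
\end{equation}
The count rests on a property of a single arc.

\medskip\noindent
\emph{Let $\alpha>\max(1,p)$, $U(\alpha)=-b<0$ and $U'(\alpha)>0$. Suppose that $U$ first returns to $-b$ at $\beta$, possibly tangentially. Then}
\begin{equation}
w(\alpha)>0,\ Q(\alpha)>0\quad\Longrightarrow\quad w(\beta)<0,\ Q(\beta)>0 . \label{lemma}
\end{equation}

Indeed, (\ref{dec}) at $\alpha$ gives $W>0$. Once $Q(\beta)>0$ is known, (\ref{dec}) at $\beta$ gives $w(\beta)<0$. By (\ref{key}) it is therefore enough to show that $\int_\alpha^\beta\Gamma UU'\,d\chi\geq0$. Let $c_1<c_2$ be the two zeros of $U$ in $(\alpha,\beta)$.

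For the part between $c_1$ and $c_2$, use the solution $\tilde w$ with $\tilde w(c_1)=1$ and $\tilde w'(c_1)=0$. It has $\tilde W>0$ and $\tilde Q(c_1)=0$. Its derivative solves
\[
y''+\frac N\chi y'+\Big(1-\frac N{\chi^2}\Big)y=0 .
\]
By Sturm comparison with $U$, the derivative $\tilde w'$ has no zero in $(c_1,c_2]$. As $\tilde w''(c_1)=-1$, it is negative there, and so $\tilde Q(c_2)=U'\tilde w'>0$. Equation (\ref{key}) now gives $\int_{c_1}^{c_2}\Gamma UU'\,d\chi>0$.

For $0<u<b$, let $s_1\in(\alpha,c_1)$ and $s_2\in(c_2,\beta)$ be the points where $U=-u$. The two remaining parts of the integral add up to
\[
\int_0^b u\,[\Gamma(s_2)-\Gamma(s_1)]\,du .
\]
So it suffices to find $\lambda\geq(N+1)/2$ such that
\begin{equation}
s_2^\lambda R^2(s_2)\leq s_1^\lambda R^2(s_1). \label{pair}
\end{equation}
Consider
\[
\Lambda=\chi^\lambda R^2+(2N-\lambda)\chi^{\lambda-1}UU'+q\,(U^2-u^2),
\]
where $q=\tfrac12(2N-\lambda)(N+1-\lambda)\chi^{\lambda-2}$. By (\ref{bessel}),
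\[
\Lambda'=-2(N-\lambda)\chi^{\lambda-1}U^2+q'\,(U^2-u^2).
\]
The product $UU'$ is negative at $s_1$ and positive at $s_2$. Hence (\ref{pair}) follows if $\lambda\leq2N$ and $\Lambda'\leq0$. For $N=2$ we take $\lambda=2$, and $\Lambda'=0$. For $N\geq3$ we take $\lambda=(N+1)/2$. Then $\Lambda'\leq0$, because $\chi>p$ and
\[
0\leq q'=\tfrac1{16}(3N-1)(N+1)(N-3)\chi^{\lambda-3}\leq(N-1)p^2\chi^{\lambda-3}.
\]

For $N=1$ we take $\lambda=1$ and use instead $\Lambda_0=\chi R^2+UU'+U^2/(2\chi)$, whose derivative is $-U^2/(2\chi^2)$. With $v=U'(s_1)$,
\[
u^2\Big(s_2+\frac1{2s_2}\Big)\leq\Lambda_0(s_2)\leq\Lambda_0(s_1)=u^2\Big(s_1+\frac1{2s_1}\Big)+v(s_1v-u).
\]
Since $s_2>s_1>1$, this implies $s_1v>u$. Consequently
\[
s_2R^2(s_2)\leq\Lambda_0(s_2)\leq\Lambda_0(s_1)=s_1R^2(s_1)-uv+\frac{u^2}{2s_1}<s_1R^2(s_1).
\]
This proves (\ref{pair}), and hence (\ref{lemma}), in every dimension.

We apply this with $w=\partial_aU$. Differentiating the condition $U(\chi_j)=-b$ and using $(\chi^NU')'=-\chi^NU$, we find at a simple zero
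\begin{equation}
\partial_a\chi_j=-\frac w{U'},\qquad \tfrac12\,\partial_a\big(\chi_j^Nv_j\big)^2=\chi_j^{2N}Q . \label{wall}
\end{equation}
These hold for both arcs that meet at $\chi_j$. We claim, by induction on $j$, that the first $j$ zeros exist and are simple exactly on a half-line $a>a_j$, that on this half-line
\begin{equation}
\partial_a\chi_j<0,\qquad \partial_a\big(\chi_j^Nv_j\big)>0, \label{mono}
\end{equation}
and that $v_j\to0$, with $\chi_j$ tending to a finite limit, as $a\downarrow a_j$.

For $j=1$ this holds with $a_1=(1-\epsilon)/|g(\sigma_0)|$, because $w=U_0/a$ and $Q=R^2/a$. Suppose it holds for $j$. By (\ref{wall}), the hypotheses of (\ref{lemma}) hold at the start of the next arc. Consider the smooth function
\[
\mu(a)=U_j(\sigma_j)+b_j,\qquad a>a_j,
\]
whose derivative is $w(\sigma_j)$. At a zero of $\mu$ we may take $\beta=\sigma_j$ in (\ref{lemma}), so $\mu'<0$ there. As $a\downarrow a_j$, the function $U_j$ tends to the solution with data $(-b_j,0)$. Its next minimum lies above $-b_j$, since $R$ decreases. Hence $\mu>0$ near $a_j$, while $\mu<0$ for large $a$ by (\ref{large}).

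It follows that $\mu$ has exactly one zero $a_{j+1}>a_j$. The next simple zero of $F$ exists exactly for $a>a_{j+1}$, and it merges with $\sigma_j$ as $a\downarrow a_{j+1}$. Applying (\ref{lemma}) with $\beta=\chi_{j+1}$ gives (\ref{mono}) for $j+1$. This closes the induction. Finally $a_j\to\infty$, because each $a$ gives finitely many walls.

\section{Duration and outcome of the transition}

An inertial observer passing through the origin sees the last wall at proper time $\chi_n$. To estimate it, we need the period and the action $\oint F'\,dF$ of the frictionless orbit that crosses the barrier with speed $v$:
\begin{align}
T(v)&=\sum_{b=1\pm\epsilon}\Big(\pi+2\arctan\frac bv\Big),\notag\\
S(v)&=\sum_{b=1\pm\epsilon}\Big[(v^2+b^2)\Big(\frac\pi2+\arctan\frac bv\Big)+bv\Big].
\end{align}
They satisfy $S'=vT$ and $S(0)=2\pi(1+\epsilon^2)$. Define $\tau$ by
\begin{equation}
\frac1\tau=\frac2N\,S(0)^{1/N}\int_0^\infty\frac{v\,dv}{S(v)^{1+1/N}} . \label{tau}
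\end{equation}

\medskip\noindent
\emph{One has $\pi<\tau<2\pi$. As $n\to\infty$, uniformly for $a_n<a<a_{n+1}$,}
\begin{equation}
\chi_n\sim\tau n,\qquad a\sim\sqrt{\pi(1+\epsilon^2)}\,(\tau n)^{N/2}. \label{law1}
\end{equation}
\emph{The lengths of the intervals satisfy}
\begin{equation}
\frac{a_{n+1}-a_n}{a_n}\sim\frac Nn\,\frac{[1-(-1)^n\epsilon]^2}{2(1+\epsilon^2)} . \label{law2}
\end{equation}
\emph{In particular, the impulses that lead to the true vacuum have asymptotic density $(1+\epsilon)^2/[2(1+\epsilon^2)]$ on the half-line $a>0$.}
\medskip

This density is the ratio of phase space areas familiar from the theory of probabilistic capture, due to Arnold and Neishtadt among others \cite{neishtadt}. That theory concerns smooth potentials and open sets of initial data. Here the barrier is a cusp and the data lie on a single curve, so we give a direct proof.

Fix a small speed $v_*$ and a large index $k$. We let $a\to\infty$, then $k\to\infty$, then $v_*\to0$, and $o(1)$ refers to this order of limits.

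\medskip\noindent\textit{Speeds above $v_*$.} Here constants may depend on $v_*$. As a function of $s=\chi-\chi_j$, the ratio $y=U_j/v_j$ solves
\[
y''+\frac{N/\chi_j}{1+s/\chi_j}\,y'+y=0,\qquad y(0)=-\frac{b_j}{v_j},\quad y'(0)=1 .
\]
This problem is smooth in the parameters $(1/\chi_j,1/v_j)$. At $1/\chi_j=0$ its return to the initial height is transversal for all $0\leq1/v_j\leq2/v_*$. So, for large $\chi_j$ and $v_j\geq v_*$, the next two walls exist. Also $\chi_{j+2}-\chi_j$ and $v_{j+2}/v_j$ are smooth functions of these parameters on a closed rectangle. To first order in $1/\chi_j$, (\ref{loss}) gives $v_j^2-v_{j+2}^2=2NS/\chi_j$.

Put $\mathcal I_j=\chi_j^NS(v_j)$. Since $S'=vT$, and $S/v^2$ is smooth and positive as a function of $1/v$, Taylor's formula gives
\begin{equation}
\chi_{j+2}-\chi_j=T(v_j)+\frac{P_1}{\chi_j},\qquad \ln\mathcal I_{j+2}-\ln\mathcal I_j=\frac{P_2}{\chi_j^2}, \label{map}
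\end{equation}
with $P_1,P_2$ smooth on the same rectangle. We use this for $j=k,k+2,\dots$, until the first such index $l$ with $v_l<v_*$. In this range $\chi_j$ is comparable to $j$.

Because the remainders are smooth, we may differentiate (\ref{map}). Let $D=a\partial_a$ and
\[
\iota_j=D\ln\mathcal I_j,\qquad m_j=D\ln S(v_j),\qquad Z_j=\frac{\chi_jm_j}{T(v_j)} .
\]
Then $\chi_jm_j=\chi_j\iota_j-ND\chi_j$. Write $M_j=\max(|\iota_j|,|Z_j|/j)$ and $\dot T=dT/d\ln S$. By (\ref{map}), in passing from $j$ to $j+2$,
\begin{itemize}
\item $\iota$ changes by $O(M_j/j^2)$;
\item $\chi m$ changes by $T\iota-N\dot Tm+O(M_j/j)$;
\item $1/T$ changes by $N\dot T/(\chi T)+O(1/j^2)$.
\end{itemize}
The terms in $\dot T$ cancel in the product $Z$, and
\[
Z_{j+2}-Z_j=\iota_j+O(M_j/j).
\]
Hence $M_{j+2}\leq(1+C/j^2)M_j$, and $M_j$ stays bounded.

The starting values follow from (\ref{large}). As $a\to\infty$ we have $\iota_k\to2$, $Z_k\to z_k/\pi$ and $\mathcal I_k/a^2\to\pi z_k^Ng'(z_k)^2$. By the asymptotic form of the Bessel functions, $z_k\sim\pi k$ and the last quantity tends to $2$ as $k\to\infty$. Summing the increments, we obtain, uniformly up to $j=l$,
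\begin{equation}
\mathcal I_j=2a^2(1+o(1)),\qquad \iota_j=2+o(1),\qquad Z_j=j\,(1+o(1)). \label{inv}
\end{equation}
In particular $X=\chi_l$ tends to infinity with $a$.

\medskip\noindent\textit{Speeds below $v_*$.} Here constants do not depend on $v_*$. From (\ref{loss}), $\sum_{j=l}^{n-1}1/\chi_j\leq Cv_*^2$ and $v_j^2\geq(n-j)/(CX)$. Therefore
\begin{equation}
\chi_n\leq(1+Cv_*^2)X,\qquad n-l\leq Cv_*^2X,\qquad \sum_{j=l}^{n-1}\frac1{v_j}\leq Cv_*X . \label{tail}
\end{equation}
With (\ref{inv}) this gives $\chi_n^NS(0)\sim2a^2$. By (\ref{map}), $l-k$ is the sum of $2(\chi_{j+2}-\chi_j)/T(v_j)$, up to a factor $1+o(1)$. By (\ref{inv}) this is a Riemann sum, and
\[
\frac n{\chi_n}\to\int_0^1\frac{2\,dy}{T(v)},\qquad\text{where } y=\left(\frac{S(0)}{S(v)}\right)^{1/N}.
\]
Changing the variable to $v$ gives (\ref{tau}), and $2\pi<T<4\pi$ gives the bounds on $\tau$. This proves (\ref{law1}).

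For (\ref{law2}) put $\xi_j=-\partial_a\chi_j$ and $e_j=v_j\partial_av_j$. Both are positive by (\ref{mono}). Since $Z_l=\chi_l\,ae_l/S(v_l)$ and $\iota_l>0$, (\ref{inv}) gives
\begin{equation}
ae_l=\frac{S(0)}\tau+o(1),\qquad \xi_l\leq CXe_l . \label{start}
\end{equation}
At a wall $w=\xi U'$ and $w'=e/U'+\xi U''$, so that
\[
W=\chi^N\big[\xi\,(R^2+O(1/X))+be/U'\big].
\]
As $W$ has the same value at both ends of an arc,
\[
\xi_{j+1}\leq\Big(1+\frac CX\Big)\xi_j+C\Big(\frac{e_j}{v_j}+\frac{e_{j+1}}{v_{j+1}}\Big).
\]
With $\bar e=\max_{l\leq j\leq n}e_j$, it follows from (\ref{tail}) and (\ref{start}) that $\xi_j\leq CX\bar e$ for $l\leq j<n$.

Next, $e=w'U'-wU''$ at a wall, and along an arc
\[
\big[\chi^N(w'U'-wU'')\big]'=-N\chi^{N-2}wU' .
\]
Since $w^2+w'^2$ decreases, $|w|\leq C(\xi_j+e_j/v_j)\leq CX\bar e$ on each arc with $l\leq j<n$. Hence $|e_{j+1}-e_j|\leq C\bar e/X$. By (\ref{tail}), $e_n=e_l(1+O(v_*^2))$. We conclude that
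\[
a\,\partial_a\big(\tfrac12v_n^2\big)\to S(0)/\tau
\]
uniformly on $(a_n,a_{n+1})$.

At $a=a_n$ we have $v_n=0$. At $a=a_{n+1}$ the last arc ends with zero speed. By (\ref{polar}) it then has $R=b_n+o(1)$ and sweeps an angle $2\pi-o(1)$. So (\ref{loss}) gives $\frac12v_n^2\sim N\pi b_n^2/(\tau n)$. Therefore $\ln(a_{n+1}/a_n)\sim N\pi b_n^2/(nS(0))$, which is (\ref{law2}).

\section{Configurations of finite energy}

The field $\Phi_a$ has infinite energy on the light cone. We now show in two ways that its walls also occur at finite energy. By this we mean that $(\phi-\phi_-,\partial_t\phi)$ is continuous in time with values in $H^1\times L^2$. Throughout, $a_n<a<a_{n+1}$.

Since the force is discontinuous, we first need a uniqueness property. Put $t_j(x)=\sqrt{\chi_j^2+|x|^2}$ and $\omega=\min\{1,\min_j|t-t_j(x)|\}$. The zeros of $F$ are simple, so $|\Phi_a|\geq c\,\omega$ off the light cone in any bounded region.

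\medskip\noindent
\emph{Let $\psi$ have finite energy in a truncated light cone, with zero Cauchy data on its base. If $f=(\Box+1)\psi$ is bounded and $|f|\leq C|\psi|/\omega$, then $\psi=0$ in that cone.}
\medskip

Suppose the apex lies in the future; the other case is the same with the walls taken in reverse order. Assume that $\psi$ vanishes below the $j$-th wall, which is an empty assumption for $j=0$. Take a smaller cone whose apex lies strictly below the next wall, if there is one. The walls are spacelike, so this cone stays at a positive distance from that wall.

Let $t_*(x)$ be the larger of $t_j(x)$ and the time of the base (only the latter if $j=0$). In the smaller cone $\psi=0$ for $t\leq t_*$, and $\omega\geq c(t-t_*)$ for $t>t_*$. Hardy's inequality on each line of constant $x$ gives
\[
\int f^2\,dt\leq C\int\frac{\psi^2}{(t-t_*)^2}\,dt\leq4C\int(\partial_t\psi)^2\,dt .
\]
The energy $E(t)$ of $\psi$ on the sections of the cone thus obeys $E(t)\leq C\int^tE$, and so it vanishes. Induction on $j$ completes the proof.

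\medskip\noindent\textit{Smoothing the impulse.} Let $\delta_h\geq0$ be any smooth function of integral one supported in $|x|\leq h$. Let $H_h$ take values in $[0,1]$ and agree with $H$ for $|\phi|\geq h$. It may be $H$ itself, or it may come from a smooth potential.

\medskip\noindent
\emph{Let $\phi^h$ be any finite energy solution of (\ref{field}), with $H_h$ in place of $H$ and with data $(\phi_-,A\delta_h)$. Then $\Psi^h=\phi^h-\phi_--AG*\delta_h$ tends to $\Psi$ in the energy norm as $h\to0$, uniformly on bounded time intervals. In particular $\phi^h\to\Phi_a$ as a distribution, and in $H^1_{\rm loc}$ off the light cone.}
\medskip

The convolution is in space, and no symmetry of $\delta_h$ is assumed. For small $h$ we have $H_h(\phi)\leq C|\phi-\phi_-|$. The local energy inequality then gives $\phi^h=\phi_-$ for $|x|>t+h$. Thus $\Psi^h$ has zero data and a bounded source $2\eta^h=2H_h(\phi^h)$ supported in $|x|\leq t+h$. It is therefore bounded in $H^1$ on every finite time slab.

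Along a subsequence, $\eta^h$ converges weakly to some $\eta$, and $\Psi^h$ converges almost everywhere to the solution $\Psi+\psi$ with zero data and source $2\eta$. Off the light cone $G$ is smooth, so $\phi^h\to\Phi_a+\psi$ almost everywhere. Hence $\eta=H(\Phi_a)$ wherever $|\psi|<|\Phi_a|$, and
\[
|(\Box+1)\psi|=2|\eta-H(\Phi_a)|\leq\frac{2|\psi|}{|\Phi_a|}\leq\frac{C|\psi|}\omega .
\]
By uniqueness $\psi=0$. Then $\eta^h\to H(\Phi_a)$ almost everywhere, and so in $L^2$ on each slab. The energy inequality gives the stated convergence. The limit does not depend on the subsequence.

\medskip\noindent\textit{A permanent transition.} The last result covers bounded times. The next one controls the whole future.

\medskip\noindent
\emph{Let $n$ be odd and $0<t_0<\chi_1$. There is a finite energy solution of (\ref{field}), defined for all times, with two properties. In the cone $\mathcal C=\{t>|x|+t_0\}$ it coincides with $\Phi_a$ up to and beyond the last wall, and it has no further zero there. For large $t$ it is the expanding bubble $B$ plus a decaying free wave.}
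\medskip

Write the points of the future cone as $\chi y$, with $y$ in the unit hyperboloid $\mathbb H^N$. Take $\chi_*>\chi_n$ large and $L=\ln(\chi_*/t_0)$. Let $\zeta(y)$ equal $1$ on the central ball of radius $L$ and vanish outside radius $L+1$, with derivatives bounded independently of $L$. Let $\psi$ solve $(\Box+1)\psi=0$ for $\chi\geq\chi_*$, with the Cauchy data of $\zeta\,(F-B)$ at $\chi=\chi_*$. We claim that
\begin{equation}
|\psi|\leq C\chi^{-1/4}, \label{decay}
\end{equation}
with $C$ independent of $\chi_*$.

The function $u=\chi^{N/2}\psi$ satisfies
\[
\partial_\chi^2u+u=\chi^{-2}\big[\Delta_{\mathbb H}+\tfrac14N(N-2)\big]u .
\]
Beyond $\chi_n$ the difference $F-B$ solves (\ref{bessel}), so it and its derivative are $O(\chi^{-N/2})$. Hence the data of $u$, and each of their derivatives in $y$, are uniformly bounded. The energy $E=\int[(\partial_\chi u)^2+u^2+\chi^{-2}|\nabla u|^2]$ satisfies $E'\leq C\chi^{-2}E$, so it grows at most by a fixed factor. The same holds for each $\Delta_{\mathbb H}^ku$.

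The values of $u$ on a unit ball depend only on the data in the concentric ball of radius $1+\ln(\chi/\chi_*)$. We cut the data off outside a ball larger by one unit, whose volume is at most $C(1+\ln\chi)\chi^{N-1}\leq C\chi^{N-1/2}$. The $L^2$ norm of $\Delta_{\mathbb H}^ku$ on the unit ball is then at most $C_k\chi^{N/2-1/4}$. Interior elliptic estimates give (\ref{decay}).

Now fix $\chi_*$ so large that $|\psi|<B(0)/2$, and take $t'>\chi_*\cosh(L+1)$. For $t\geq t'$ the function $\psi$ vanishes near $\chi=\chi_*$, and extends by zero to a smooth free wave of compact spatial support. By (\ref{bubble}), $B+\psi$ has the same sign as $B$ everywhere. It is therefore an exact finite energy solution of (\ref{field}) for $t\geq t'$.

We continue it backwards from $t'$. To do so, replace $H$ by a Lipschitz $H_h$. The bound $H_h(\phi)\leq C|\phi-\phi_-|$ gives energy estimates uniform in $h$, and the compactness argument above yields a solution $\phi$.

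The cone $\mathcal C$ meets $\chi=\chi_*$ within the set where $\zeta=1$. So the field equal to $F$ for $\chi\leq\chi_*$ and to $B+\psi$ for $\chi\geq\chi_*$ solves (\ref{field}) in $\mathcal C$. Its only zeros are the $n$ walls, and it has the same data as $\phi$ at $t'$. By the uniqueness property it equals $\phi$ in $\mathcal C$, as required.

\section{Conclusions}

A regular Lorentz invariant solution of the ADQ model that approaches a vacuum at spatial infinity has at most one wall. A point impulse produces any number of walls, in any dimension and without gravity. The solutions are given by (\ref{arc}) and (\ref{Phi}), and the number of walls increases by one at each threshold $a_n$. The delay anticipated in \cite{dc} does occur: it is asymptotically $\tau n$, and it requires an impulse of order $n^{N/2}$. The final vacuum alternates from one interval to the next, with the weights given by (\ref{law2}). The walls are spacelike hyperboloids, so they are phase fronts and carry no signal.

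Some questions remain. We have treated one sign of the impulse in each dimension, and we have not discussed the continuation past the double zero at a threshold. Also, the two results of Section 6 are separate. The first starts exactly in the false vacuum but covers bounded times. The second covers the whole future but does not prescribe the initial state. We have not proved that one fixed smooth impulse converts the false vacuum permanently.

\end{document}
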